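\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ED}{EDdeg}
\DeclareMathOperator{\Gr}{Gr}

\title[Critical rank-two approximations]{A limiting approach to rank-two approximations of symmetric tensors and their Euclidean distance degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean distance degree, secant variety, Veronese variety, low-rank approximation, regularization}
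\subjclass[2020]{14N07, 14C17, 15A69, 90C26}

\begin{document}

\begin{abstract}
We give a closed formula for the number of critical rank-two approximations of a general symmetric tensor, in every dimension and every order $d\geq 3$. This number is the Euclidean distance degree of the secant variety of a Veronese variety for the Frobenius inner product. Its determination was an open problem already for binary forms, where we obtain $(3d^2-9d+2)/2$. The proof adds a penalty on the two summands and follows the critical points as the penalty tends to zero. Their limit is the critical set on the secant variety plus twice the critical set on the tangential variety.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about approximating a symmetric tensor by a sum of two tensors of rank one. For a general symmetric matrix, the critical approximations of rank one and two correspond to eigenvectors and to pairs of eigenvectors. For tensors of higher order, the critical approximations of rank one are still eigenvectors, and they were counted by Cartwright and Sturmfels \cite{CS}. Those of rank two no longer come from pairs of eigenvectors. The problem collection \cite[Section 2.4]{Ge} records the count as open for secant varieties of Segre and Veronese varieties, and asks for it in the case of binary forms of rank two. We solve the rank-two problem for all Veronese varieties.

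A small example shows the mechanism. A general binary cubic $u$ is a sum of two cubes in exactly one way, so it has one critical approximation of rank two. Now add to the squared error a small penalty on the two cubes. As we shall see, the penalized problem has seven critical pairs of independent cubes. When the penalty tends to zero, one pair converges to the decomposition of $u$. In each of the other six pairs both cubes become unbounded, while their sum converges to a cubic with a double root. These limits are the three critical points of the distance from $u$ to the discriminant, each reached twice. Thus $1=7-2\cdot 3$, and it is the right side that we shall compute in general.

To state the results, fix $n\geq 1$ and $d\geq 3$, and put
\[ t=d-1. \]
Let $V=\C^{n+1}$, with the standard bilinear product $a\cdot b$. We identify a vector $a$ with the linear form $w\mapsto a\cdot w$, so that $S^dV$ is the space of forms of degree $d$. The Frobenius (or Bombieri--Weyl) product on $S^dV$ is the bilinear form with $\langle u,a^d\rangle=u(a)$, and we write $\|x\|^2=\langle x,x\rangle$. The cones over the Veronese variety, its secant variety and its tangential variety are
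\[
X=\{a^d\},\qquad \sigma=\overline{\{a^d+b^d\}},\qquad \tau=\{a^{d-1}b\}\qquad (a,b\in V).
\]
For $u\in S^dV$ and a cone $Z\subset S^dV$, let $\Crit_u(Z)$ be the set of critical points of $x\mapsto\|u-x\|^2$ on the smooth locus of $Z$. Its cardinality for general $u$ is the Euclidean distance degree $\ED(Z)$ of \cite{DHOST}.

For $\mu\in\C$, consider on $(X\setminus 0)^2$ the function
\[
F_\mu(y_1,y_2)=\|u-y_1-y_2\|^2+\mu\big(\|y_1\|^2+\|y_2\|^2\big).
\]
A \emph{critical pair} is an unordered critical point $\{y_1,y_2\}$ of $F_\mu$ with $y_1,y_2$ linearly independent. Let $M_\mu$ be the set of the sums $y_1+y_2$, with one point for each critical pair.

\begin{theorem}\label{thm:limit}
Let $u$ be general. For small $\mu\neq0$ there are exactly $\ED(\sigma)+2\ED(\tau)$ critical pairs, and
\begin{equation}\label{eq:limit}
\lim_{\mu\to0}M_\mu=\Crit_u(\sigma)+2\cdot\Crit_u(\tau).
\end{equation}
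The pairs contributing to the first term converge. In the pairs contributing to the second term, both summands have size of order $|\mu|^{-1/4}$.
\end{theorem}

For $\mu\neq0$ the critical pairs can be counted by B\'ezout's theorem on a surface. This yields our main result. Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$, with $h_{-1}=0$.

\begin{theorem}\label{thm:formula}
Put $H_j=h_j(1,\,t,\,t^2,\,2t-1)$. For all $n\geq1$ and $d\geq3$,
\begin{equation}\label{eq:formula}
\ED(\sigma)=\frac{3t^2-3t-4}{2}\,H_{n-1}+\frac{t\,(2t^3-2t^2+3t+1)}{2}\,H_{n-2}.
\end{equation}
\end{theorem}

The case $n=1$ is the question posed in \cite{Ge}.

\begin{corollary}
A general binary form of degree $d\geq3$ has exactly $(3d^2-9d+2)/2$ critical approximations of rank two.
\end{corollary}

\begin{ex}\label{ex:table}
The first values of $\ED(\sigma)$ are
\[
\begin{array}{c|rrrr}
 & d=3&d=4&d=5&d=6\\ \hline
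n=1&1&7&16&28\\
n=2&25&195&666&1660\\
n=3&215&2782&14952&54248
\end{array}
\]
For real $u$ they bound the number of real critical points, and hence of local minima.
\end{ex}

Individual values were computed by Ottaviani, Spaenlehauer and Sturmfels \cite{OSS}: they found $7,16,28,43,61$ for binary forms of degrees $4$ to $8$, and $195$ for ternary quartics. Formula \eqref{eq:formula} agrees with all of them. The binary values visibly fit a quadratic polynomial, but we know of no earlier proof of this pattern; see \cite{OT} for the binary case, and \cite{DOT} for the linear span of the critical points. The number $\ED(\tau)$ was recently determined by Kozhasov, Mourrain and Parusi\'nski \cite{KMP}. We need it and recover it along the way, without claiming it as new. The Frobenius product is far from generic, so results on generic ED degrees, such as \cite{Gr}, do not give \eqref{eq:formula}. A general topological description of the discrepancy is in \cite{MRW2}.

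The method comes from Maxim, Rodriguez and Wang \cite{MRW}. They perturb a function with non-isolated critical points, write the limit of the perturbed critical sets as a weighted sum of critical sets on strata, and read off the weights from the order of the perturbation parameter along a polar curve. Formula \eqref{eq:limit} has this shape and is obtained in this way. Their theorem does not apply directly, because our perturbation is quadratic and the relevant critical points go to infinity, so we carry out the analysis by hand. Counting critical tensors as zeros of sections of bundles goes back to Friedland and Ottaviani \cite{FO}. That summands can diverge while their sum tends to a tangent tensor is well known; see \cite{dSL}. We do not treat Segre varieties or ranks above two.

\medskip

Section~\ref{sec:2} sets up the critical equations. In Section~\ref{sec:3} we construct a smooth projective surface that contains the critical pairs for all $\mu$. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:4}. Section~\ref{sec:5} contains the proof of Theorem~\ref{thm:formula} and some applications.

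\section{Preliminaries}\label{sec:2}

\subsection{Limits and genericity}
As in \cite[Section 2.1]{MRW}, the equality $\lim M_\mu=\sum n_x\,x$ means that every sufficiently small neighborhood of any point $x$ contains exactly $n_x$ points of $M_\mu$, once $\mu\neq0$ is small enough.

We use the following standard consequence of generic smoothness; see, e.g., \cite[Section 2.5]{FO}.

\begin{lemma}\label{lem:bertini}
Let $Z$ be a smooth variety and let $S^dV\otimes\cO_Z\to E$ be a surjection onto a vector bundle. For general $u$, the induced section of $E$ is transverse to the zero section. In particular, it has no zeros if $\operatorname{rank}E>\dim Z$.
\end{lemma}

We apply it Zariski locally, to linear conditions on $u$ that are independent at each point of $Z$. A singular variety is first stratified into smooth pieces.

\subsection{The critical equations}
Write $u(v_1,\dots,v_d)=\langle u,v_1\cdots v_d\rangle$ for the polarization of $u$. Leaving one argument free gives a vector in $V$, by means of the dot product. We set
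\[
G(a)=u(a^{t},\cdot\,),\qquad A=a\cdot a,\qquad B=b\cdot b,\qquad C=a\cdot b.
\]

\begin{lemma}\label{lem:indep}
Let $a,b\in V$ be linearly independent.
\begin{enumerate}
\item The map $u\mapsto(G(a),G(b))\in V^2$ is surjective.
\item The image of $u\mapsto\big(u(a^t,\cdot\,),\,u(a^{t-1},b,\cdot\,)\big)$ is the hyperplane
\[\{(g,g')\in V^2\mid g\cdot b=g'\cdot a\}.\]
The functional $u\mapsto u(a^{d-3},b^3)$ is independent of the components of this map.
\end{enumerate}
\end{lemma}

\begin{proof}
The transposed maps send $(w,w')$ to $a^tw+b^tw'$ and to $a^{t-1}(aw+bw')$. By unique factorization and $t\geq2$, the first is injective and the kernel of the second is spanned by $(b,-a)$. Every form in the image of the second is divisible by $a^{d-2}$, while $a^{d-3}b^3$ is not.
\end{proof}

Put $\lambda=1/(1+\mu)$, and write $y_1=\lambda c_1a^d$, $y_2=\lambda c_2b^d$. The tangent space of $X$ at $y_1$ is $a^tV$. So $(y_1,y_2)$ is critical for $F_\mu$ exactly when
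\begin{equation}\label{eq:crit}
G(a)=c_1A^t\,a+\lambda c_2C^t\,b,\qquad G(b)=\lambda c_1C^t\,a+c_2B^t\,b .
\end{equation}

\begin{lemma}\label{lem:points}
Let $u$ be general.
\begin{enumerate}
\item The points of $\Crit_u(\sigma)$ are the forms $c_1a^d+c_2b^d$ with $a,b$ independent and satisfying \eqref{eq:crit} for $\lambda=1$. For each of them $c_1c_2\neq0$, and the form determines the unordered pair $\{[a],[b]\}$.
\item The points of $\Crit_u(\tau)$ are the forms $p\,m^d+dr\,m^tv$, where $m\cdot m=1$, $m\cdot v=0$, $v\neq0$ and
\[
G(m)=pm+rv,\qquad u(m^{t-1},v,\cdot\,)\in\C m .
\]
For each of them $r\neq0$, and the form determines the flag $\langle m\rangle\subset\langle m,v\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $\sigma$ by the triples $([a],[b],x)$ with $x\in\langle a^d,b^d\rangle$, and $\tau$ by the flags in (2) together with $x\in\langle m^d,m^tv\rangle$. The parameter spaces are irreducible, of dimensions $2n+2$ and $2n+1$. Attach to a parameter the space
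\[T=a^tV+b^tV,\qquad\text{respectively}\qquad T=m^tV+m^{t-1}vV.\]
By Lemma~\ref{lem:indep}, $\dim T$ equals the dimension of the parameter space. On a dense open set, $x$ is a smooth point with tangent space $T$.

The pairs consisting of a parameter and a form $u$ with $u-x\perp T$ form an irreducible variety of dimension $\dim S^dV$. For general $u$, the solutions of $u-x\perp T$ therefore avoid any prescribed proper closed set of parameters. By the same count, $\Crit_u(\sigma)$ and $\Crit_u(\tau)$ avoid any prescribed proper closed subsets of $\sigma$ and $\tau$. So these two sets consist exactly of the solutions $x$, and $c_1c_2\neq0$ and $r\neq 0$ there. Uniqueness holds because any four pairwise nonproportional $d$-th powers are independent, and because $m$ is the only multiple factor of the form in (2).

For $\sigma$, the condition $u-x\perp T$ is \eqref{eq:crit}. For $x=p\,m^d+dr\,m^tv$ we have $x(m^t,\cdot\,)=pm+rv$ and $x(m^{t-1},v,\cdot\,)=r(v\cdot v)m$. If $G(m)=pm+rv$, then $u(m^{t-1},v,m)=r(v\cdot v)$ automatically. This gives the conditions in (2).
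\end{proof}

\section{The surface of critical planes}\label{sec:3}

Equations \eqref{eq:crit} force $G(a)$ and $G(b)$ to lie in the plane spanned by $a$ and $b$. This condition does not involve $\lambda$, and we impose it first.

Let $Y$ be the variety of triples $(S,[a],[b])$, with $S\in\Gr(2,V)$ and $[a],[b]\in\PP(S)$. It is smooth and projective of dimension $2n$. We also write $S$ for the tautological bundle. Let $\alpha,\beta$ be the hyperplane classes pulled back by $[a],[b]$. The diagonal $\Delta=\{[a]=[b]\}$ is the zero divisor of $a\wedge b$, so its class is
\[ e=\alpha+\beta+c_1(S). \]
Let $I=\Delta\cap\{A=0\}$ be the isotropic part of the diagonal. It is smooth of dimension $2n-2$.

On the line $\PP(S)$, the map $w\mapsto G(w)\bmod S$ is a section of $(V/S)\otimes\cO(t)$. Define $\Sigma\subset Y$ by requiring that it vanish on the divisor $[a]+[b]$. Thus $\Sigma$ is the zero scheme of a section of $(V/S)\otimes E$, where
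\begin{equation}\label{eq:E}
0\to\cO(t\beta-e)\to E\to\cO(t\alpha)\to0 .
\end{equation}
Off $\Delta$, these $2n-2$ conditions say that $G(a),G(b)\in S$. On $\Delta$, with $S=\langle a,v\rangle$, they say that $G(a)$ and $u(a^{t-1},v,\cdot\,)$ lie in $S$. Put $D=\Sigma\cap\Delta$.

Near a point of $\Delta\setminus I$, choose a holomorphic frame $m,v$ of $S$ with $[m]=[a]$, $m\cdot m=1$ and $m\cdot v=0$. Put $\delta=v\cdot v$ and $U_j=u(m^{d-j},v^j)$. On $D$ we can write
\begin{equation}\label{eq:pr}
G(m)=pm+rv,\qquad t\,u(m^{t-1},v,\cdot\,)=p'm+r'v .
\end{equation}
Changing the frame multiplies each of $r,r',U_3$ by a unit.

\begin{proposition}\label{prop:generic}
For general $u$ the following hold.
\begin{enumerate}
\item $\Sigma$ is a smooth surface, cut out transversally, and it is transverse to $\Delta$ and to $I$. In particular, $D$ is a smooth projective curve on which $A$ has simple zeros.
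\item At each point of $D\cap I$, the dot product is nondegenerate on $S$, and $G(a)\wedge a\neq0$.
\item On $D\setminus I$, the zeros of $r$ and of $r'$ are simple. At the zeros of $r'$ we have $r\neq0$ and $U_3\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Off $\Delta$, the $2n-2$ conditions are independent by Lemma~\ref{lem:indep}(1). On $\Delta$, the hyperplane of Lemma~\ref{lem:indep}(2) surjects onto $(V/S)^2$ unless it contains $S^2$, that is, unless $S$ is totally isotropic. The exceptional flags form a set of dimension at most $2n-4$. On it $2n-3$ of the conditions remain independent, so $\Sigma$ avoids it. Now (1) follows from Lemma~\ref{lem:bertini}, applied to the complement of this set in $Y$, in $\Delta$ and in $I$.

The points of $I$ where $S$ is degenerate form a set of dimension at most $2n-3$, so $\Sigma$ avoids them too. At the other points of $I$ we may take $a\cdot v=1$ and $v\cdot v=0$. On $S^2$, the equation $g\cdot v=g'\cdot a$ does not involve the coefficient of $v$ in $g$. Hence $G(a)\wedge a=0$ is a further independent condition. As $2n-1>\dim I$, this proves (2).

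On $\Delta\setminus I$, the equation of the hyperplane restricts on $S^2$ to $p'=t\delta r$. By Lemma~\ref{lem:indep}(2), the conditions $r=0$, $r'=0$, $U_3=0$ are independent of each other and of those defining $\Sigma$. Since $\dim\Delta=2n-1$, Lemma~\ref{lem:bertini} gives (3).
\end{proof}

By Lemma~\ref{lem:points}(2), the zeros of $r'$ on $D\setminus I$ correspond bijectively to the points of $\Crit_u(\tau)$.

The remaining two equations are the sections
\[
f_1=\big(\lambda C^tG(a)-A^tG(b)\big)\wedge b,\qquad
f_2=\big(\lambda C^tG(b)-B^tG(a)\big)\wedge a
\]
of line bundles on $\Sigma$. The wedge products are taken in $\Lambda^2S$, so the classes of these bundles are
\begin{equation}\label{eq:classes}
\phi_1=(2t-1)\alpha+t\beta+e,\qquad \phi_2=t\alpha+(2t-1)\beta+e .
\end{equation}
Let $Z_\lambda\subset\Sigma$ be the scheme $\{f_1=f_2=0\}$.

\begin{proposition}\label{prop:off}
Every solution of \eqref{eq:crit} with $a,b$ independent lies in $Z_\lambda\setminus D$. Conversely, a point of $Z_\lambda\setminus D$ with $(A,C)\neq0$ and $(B,C)\neq0$ solves \eqref{eq:crit} for a unique $(c_1,c_2)$. For general $u$, the scheme $Z_1\setminus D$ consists of $2\ED(\sigma)$ reduced points, all with $(A,C)\neq0$ and $(B,C)\neq0$.
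\end{proposition}

\begin{proof}
On $\Sigma\setminus D$ write $G(a)=g_{11}a+g_{12}b$ and $G(b)=g_{21}a+g_{22}b$. Then $f_1=f_2=0$ reads
\[
\lambda C^tg_{11}=A^tg_{21},\qquad \lambda C^tg_{22}=B^tg_{12}.
\]
This gives the first two assertions.

By Lemma~\ref{lem:indep}(1), the four $g_{ij}$ are independent of each other and of the conditions defining $\Sigma$. On $\{A=C=0,\ B\neq0\}$, which has dimension at most $2n-2$, the scheme $Z_1$ is thus defined by $2n-1$ independent conditions. The same holds with $A$ and $B$ exchanged. On $\{A=B=C=0\}\setminus\Delta$, which has dimension at most $2n-3$, there are $2n-2$ conditions. So $Z_1$ avoids these three sets. On the rest of $Y\setminus\Delta$ there are $2n$ independent conditions, so $Z_1$ is finite and reduced there. Lemma~\ref{lem:points}(1) gives the number of points.
\end{proof}

Both $f_1$ and $f_2$ restrict on $D$ to
\begin{equation}\label{eq:diag}
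(\lambda-1)\,A^t\;G(a)\wedge a .
\end{equation}
So $Z_1$ contains the whole curve $D$. This is the non-isolated part of the problem, and the penalty removes it.

\section{The limit of critical points}\label{sec:4}

Fix a general $u$. We describe $Z_\lambda$ near each point of $D$, for $\lambda$ close to $1$. Put $\nu=(\lambda-1)/(\lambda+1)$.

We begin near a point of $D\setminus I$. With the frame $m,v$ on $\Delta$ chosen above, the formulas
\[ a=m-\eps v,\qquad b=m+\eps v \]
identify a neighborhood in $Y$ with a product of an open set of $\Delta$ and an $\eps$-disc. Put $s=\eps^2$. Then $A=B=1+s\delta$ and $C=1-s\delta$.

The surface $\Sigma$ is defined by requiring that the vectors
\[
\frac{G(b)+G(a)}{2}\qquad\text{and}\qquad \frac{G(b)-G(a)}{2\eps}
\]
lie in $S$. These depend on $\eps$ only through $s$. So $\Sigma$ is locally the double cover $s=\eps^2$ of a smooth surface $\Sigma'$, on which $s=0$ cuts out $D$ transversally. On $\Sigma'$ we can write
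\[
G(m\pm\eps v)=(p\pm\eps p')\,m+(r\pm\eps r')\,v ,
\]
with holomorphic functions $p,p',r,r'$ extending those of \eqref{eq:pr}. Finally, put
\[
\kappa=\frac{\lambda C^t-A^t}{\lambda C^t+A^t},\qquad \kappa_0=\frac{C^t-A^t}{C^t+A^t}.
\]
Then
\begin{equation}\label{eq:kappa}
\nu=\frac{\kappa-\kappa_0}{1-\kappa\kappa_0},\qquad \kappa_0=-t\delta s+O(s^3),
\end{equation}
the second because $\kappa_0$ is an odd function of $s\delta$.

\begin{lemma}\label{lem:normal}In the trivialization by $m\wedge v$ we have
\[
f_1=(\lambda C^t+A^t)\big(\eps(\kappa p+r')-(\kappa r+sp')\big),
\]
and $f_2$ is obtained by changing the sign of $\eps$. Hence $Z_\lambda$ is defined by
\begin{equation}\label{eq:local}
\eps\,(\kappa p+r')=0,\qquad \kappa r+sp'=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
p'=t\delta r-\tfrac13\,t(t^2-1)\,U_3\,s+O(s^2).
\end{equation}
\end{lemma}

\begin{proof}
The vector $\lambda C^tG(a)-A^tG(b)$ equals $\lambda C^t+A^t$ times
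\[ \kappa(pm+rv)-\eps(p'm+r'v). \]
Wedging with $m+\eps v$ gives the formula for $f_1$. Changing the sign of $\eps$ exchanges $a$ and $b$, hence $f_1$ and $f_2$. Next,
\[
G(m+\eps v)\cdot m=\sum_j\binom tj\eps^jU_j,\qquad G(m+\eps v)\cdot v=\sum_j\binom tj\eps^jU_{j+1}.
\]
The odd part of the first sum and the even part of the second give
\[
p'=tU_1+\binom t3U_3s+O(s^2),\qquad \delta r=U_1+\binom t2U_3s+O(s^2).
\]
Now \eqref{eq:second} follows from $\binom t3-t\binom t2=-\frac13t(t^2-1)$.
\end{proof}

\begin{proposition}\label{prop:ordinary}
Let $P\in D\setminus I$ with $r'(P)\neq0$. Near $P$, and for $\lambda\neq1$ close to $1$, the scheme $Z_\lambda$ is the reduced subscheme $\{r=0\}$ of $D$.
\end{proposition}

\begin{proof}
The function $\kappa p+r'$ is a unit, and $\kappa=\nu$ on $D$. So \eqref{eq:local} generates the ideal $(\eps,\nu r)$. The zeros of $r$ are simple by Proposition~\ref{prop:generic}(3).
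\end{proof}

\begin{proposition}\label{prop:tangent}
Let $P\in D\setminus I$ with $r'(P)=0$, and let $x\in\Crit_u(\tau)$ correspond to $P$. Near $P$, and for $\lambda\neq1$ close to $1$, the scheme $Z_\lambda$ consists of four reduced points off $D$. They form two critical pairs. As $\lambda\to1$, their summands have size of order $|\nu|^{-1/4}$ and their sums tend to $x$.
\end{proposition}

\begin{proof}
Since $r(P)\neq0$, the second equation of \eqref{eq:local} has no solution on $D$ near $P$ when $\nu\neq0$. Off $D$, the system is equivalent to
\[
r'-\frac{spp'}{r}=0,\qquad \kappa=-\frac{sp'}{r}.
\]
The first equation does not involve $\lambda$, and defines the polar curve $\Pi\subset\Sigma'$. As $r'|_D$ has a simple zero at $P$, the curve $\Pi$ is smooth at $P$ with local coordinate $s$. The second equation expresses $\nu$ as a function on $\Pi$. By \eqref{eq:kappa} and \eqref{eq:second}, its terms of order one cancel, and
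\begin{equation}\label{eq:K}
\nu=Ks^2+O(s^3),\qquad K=\frac{t(t^2-1)\,U_3(P)}{3\,r(P)}\neq0 .
\end{equation}
So for small $\nu\neq0$ there are two simple solutions $s\neq0$. Each gives two reduced points of $\Sigma$, exchanged by $a\leftrightarrow b$.

At these points $A=B\neq0$, so \eqref{eq:crit} holds by Proposition~\ref{prop:off}. The coefficients of $a$ in $G(a)$ and of $b$ in $G(b)$ are
\[
c_1A^t=-\frac{r}{2\eps}+\frac{p+r'}{2}-\frac{\eps p'}2,\qquad
c_2A^t=\frac{r}{2\eps}+\frac{p+r'}{2}+\frac{\eps p'}2 .
\]
Thus $c_1$ and $c_2$ have size of order $|\eps|^{-1}$, which is that of $|\nu|^{-1/4}$. Since $A\to1$ and $r'\to0$, the form $c_1a^d+c_2b^d$ tends to $p\,m^d+dr\,m^tv=x$.
\end{proof}

It remains to treat the isotropic points. Here the Frobenius product is degenerate to high order, and we must show that no critical pair is lost.

\begin{proposition}\label{prop:isotropic}
Let $P\in D\cap I$. Near $P$, and for $\lambda\neq1$ close to $1$, the scheme $Z_\lambda$ is supported at $P$ and has length $t^2$. For $\lambda=1$, the restriction of $f_1/(a\wedge b)$ to $D$ vanishes at $P$ to order exactly $t-1$.
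\end{proposition}

\begin{proof}
By Proposition~\ref{prop:generic}(2), near $P$ the bundle $S$ has a holomorphic frame $i_1,i_2$ of isotropic vectors, with $i_1\cdot i_2=\frac12$ and $[a]=[b]=[i_1]$ at $P$. Take $a=i_1+Ai_2$ and $b=i_1+Bi_2$, which is consistent with our notation. Then
\[ C=\tfrac12(A+B),\qquad a\wedge b=(B-A)\,i_1\wedge i_2 . \]
Since $\Sigma$ is transverse to $I$, the functions $A,B$ are local coordinates on $\Sigma$ at $P$. Since $G(a)\wedge a\neq0$ at $P$, the sections $f_1,f_2$ are unit multiples of
\[
\lambda C^t-\theta_1A^t,\qquad \lambda C^t-\theta_2B^t,
\]
where
\[
\theta_1=\frac{G(b)\wedge b}{G(a)\wedge b},\qquad \theta_2=\frac{G(a)\wedge a}{G(b)\wedge a}.
\]
The functions $\theta_j$ are holomorphic and equal to $1$ on $D$, so $\theta_j=1+O(|B-A|)$.

The initial forms $\lambda C^t-A^t$ and $\lambda C^t-B^t$ have a common factor only if $\lambda=(2/(1+\zeta))^t$ for a $t$-th root of unity $\zeta\neq-1$. These are finitely many values. So for $\lambda\neq1$ close to $1$ the initial forms are coprime, and the length at $P$ is $t^2$. By \eqref{eq:diag}, there is no other point of $Z_\lambda\cap D$ near $P$.

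Suppose that a sequence of points of $Z_\lambda\setminus D$ tends to $P$ while $\lambda\to1$. Along it $C\neq0$, since otherwise $A=B=0$. Moreover $(A/C)^t\to1$ and $(B/C)^t\to1$, while $A/C+B/C=2$. Two complex numbers of modulus one with sum $2$ are both $1$. Hence $A=C(1-w)$ and $B=C(1+w)$ with $w\to0$ and $w\neq0$. Subtracting the two equations and dividing by $C^t$ gives
\[
0=(1+w)^t\theta_2-(1-w)^t\theta_1=w\,\big(2t+O(|w|+|C|)\big),
\]
a contradiction.

Finally, $(C^t-\theta_1A^t)/(B-A)$ restricts on $D$ to $\frac t2A^{t-1}+O(A^t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
As $\Sigma$ is compact, points of $Z_\lambda$ accumulate only on $Z_1$ when $\lambda\to1$. By Proposition~\ref{prop:off} and the implicit function theorem, each of the $2\ED(\sigma)$ points of $Z_1\setminus D$ deforms to exactly one reduced point of $Z_\lambda$. These give $\ED(\sigma)$ convergent critical pairs, whose sums tend to the points of $\Crit_u(\sigma)$.

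By Propositions~\ref{prop:ordinary} and~\ref{prop:isotropic}, all other points of $Z_\lambda\setminus D$ tend to zeros of $r'$ on $D\setminus I$. By Proposition~\ref{prop:tangent}, they give exactly two critical pairs for each point of $\Crit_u(\tau)$. Since $\nu=-\mu/(2+\mu)$, the summands grow at the stated rate.
\end{proof}

The same local description gives the identities from which we compute.

\begin{corollary}\label{cor:count}
We have $\ED(\tau)=(t+1)\int_D\alpha$ and
\[
2\ED(\sigma)=\int_\Sigma\Big(\phi_1\phi_2-e\,\big((2t^2+5t+3)\,\alpha+e\big)\Big).
\]
\end{corollary}

\begin{proof}
The set $D\cap I$ has $2\int_D\alpha$ points. For $\lambda=1$, the restriction of $f_1/(a\wedge b)$ to $D$ is a section of a line bundle of class $(3t-1)\alpha$. By Lemma~\ref{lem:normal}, it is a unit multiple of $r'$ on $D\setminus I$. By Proposition~\ref{prop:isotropic}, it vanishes to order $t-1$ on $D\cap I$. Therefore
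\[\ED(\tau)=\big(3t-1-2(t-1)\big)\int_D\alpha=(t+1)\int_D\alpha .\]

The zeros of $r$ are those of $G(a)\wedge a$ on $D$, a section of class $(t-1)\alpha+e$. They are simple and lie off $I$. For $\lambda\neq1$ close to $1$ we have shown that $Z_\lambda$ is finite, and B\'ezout's theorem gives
\[
\int_\Sigma\phi_1\phi_2=2\ED(\sigma)+4\ED(\tau)+2t^2\int_D\alpha+\int_D\big((t-1)\alpha+e\big).
\]
Now substitute the value of $\ED(\tau)$, and use that $D$ has class $e$ on $\Sigma$.
\end{proof}

\section{Applications and examples}\label{sec:5}

\subsection{The Euclidean distance degree}
Let $\xi,\eta$ be the Chern roots of $S^*$, so that $e=\alpha+\beta-\xi-\eta$. We use brackets for coefficients.

\begin{lemma}\label{lem:integral}
If $\Phi(\alpha,\beta)$ is a polynomial in $\alpha,\beta,\xi,\eta$ of degree $2n$, symmetric in $\xi,\eta$, then
\[
\int_Y\Phi=[\xi^n\eta^n]\,\big(\Phi(\xi,\eta)-\Phi(\xi,\xi)\big).
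\]
\end{lemma}

\begin{proof}
Pushing forward along the two copies of $\PP(S)$ gives
\[
\frac{\Phi(\xi,\xi)-\Phi(\xi,\eta)-\Phi(\eta,\xi)+\Phi(\eta,\eta)}{(\xi-\eta)^2}.
\]
The integral of a symmetric polynomial $\psi$ over $\Gr(2,V)$ is $-\frac12[\xi^n\eta^n](\xi-\eta)^2\psi$. The lemma follows, since $[\xi^n\eta^n]$ is invariant under $\xi\leftrightarrow\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The bundle $V/S$ has rank $n-1$ and total Chern class $1/((1-\xi)(1-\eta))$. By \eqref{eq:E},
\[
[\Sigma]=h_{n-1}(\xi,\eta,t\alpha)\;h_{n-1}(\xi,\eta,t\beta-e).
\]
The two substitutions of Lemma~\ref{lem:integral} give $e=0$ and $e=\xi-\eta$. They turn $[\Sigma]$ into
\[
R=h_{n-1}(\xi,\eta,t\xi)\,h_{n-1}(\xi,\eta,t\eta),\qquad
R'=h_{n-1}(\xi,\eta,t\xi)\,h_{n-1}\big(\xi,\eta,(t-1)\xi+\eta\big).
\]
By \eqref{eq:classes}, they turn the integrand of Corollary~\ref{cor:count} into
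\[
t(2t-1)(\xi^2+\eta^2)+(5t^2-4t+1)\,\xi\eta
\qquad\text{and}\qquad
(7t^2-5t-4)\,\xi^2+(2t^2-t+5)\,\xi\eta .
\]
Let $R_j,R'_j$ be the coefficients of $\xi^{2n-2-j}\eta^j$ in $R,R'$. As $R$ is symmetric, we get
\begin{equation}\label{eq:R}
\begin{split}
2\ED(\sigma)={}&(5t^2-4t+1)R_{n-1}+2t(2t-1)R_n\\
&-(2t^2-t+5)R'_{n-1}-(7t^2-5t-4)R'_n .
\end{split}
\end{equation}

We evaluate these four coefficients. Put $q_j=(t^j-1)/(t-1)$. The coefficient of $\eta^i$ in $h_{n-1}(1,\eta,t)$ is $q_{n-i}$. So $R_{n-1}=\sum_{j=1}^nq_j^2$ and $R_n=\sum_{j=1}^nq_jq_{j-1}$, that is,
\[
R_{n-1}=[z^{n-1}]\frac{1+tz}{L(z)(1-t^2z)},\qquad R_n=[z^{n-1}]\frac{(1+t)z}{L(z)(1-t^2z)},
\]
where $L(z)=(1-z)^2(1-tz)$. The coefficient of $\eta^j$ in $h_{n-1}(1,\eta,t-1+\eta)$ is
\[
[z^{n-1}]\;\frac{z^j\big((1-(t-1)z)^{-j-1}-1\big)}{(t-1)\,z\,(1-z)} .
\]
Multiply this by $q_{j+1}$, respectively by $q_j$, and sum over $j\geq0$, using
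\[\sum_{j\geq0} q_{j+1}w^j=\frac1{(1-w)(1-tw)}.\]
The result is
\[
R'_{n-1}=[z^{n-1}]\frac{1+z}{L(z)(1-(2t-1)z)},\qquad R'_n=[z^{n-1}]\frac{2z}{L(z)(1-(2t-1)z)}.
\]

By \eqref{eq:R}, the number $2\ED(\sigma)$ is therefore the coefficient of $z^{n-1}$ in
\[
\frac{(5t^2-4t+1)+t(9t^2-2t-1)z}{L(z)(1-t^2z)}-\frac{(2t^2-t+5)+(16t^2-11t-3)z}{L(z)(1-(2t-1)z)} .
\]
Over the common denominator a factor $1-z$ cancels, leaving
\[
\frac{(3t^2-3t-4)+t(2t^3-2t^2+3t+1)\,z}{(1-z)(1-tz)(1-t^2z)(1-(2t-1)z)} .
\]
This is \eqref{eq:formula}.
\end{proof}

\begin{ex}
For ternary quartics, $n=2$ and $t=3$. Here
\[R=4\xi^2+17\xi\eta+4\eta^2,\qquad R'=12\xi^2+11\xi\eta+2\eta^2.\]
Equation \eqref{eq:R} reads $2\ED(\sigma)=34\cdot17+30\cdot4-20\cdot11-44\cdot2=390$, which confirms the value $195$ of \cite{OSS}.
\end{ex}

\subsection{The penalized problem}
Lemma~\ref{lem:integral} also gives $\int_D\alpha=R'_{n-1}-R'_n$. By Corollary~\ref{cor:count},
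\[
\ED(\tau)=d\cdot h_{n-1}(1,t,2t-1)=d\,(H_{n-1}-t^2H_{n-2}).
\]
Together with Theorems~\ref{thm:limit} and~\ref{thm:formula}, this counts the critical points of the regularized problem.

\begin{corollary}
For general $u$ and small $\mu\neq0$, the number of critical pairs of $F_\mu$ is
\[
\frac{t(3t+1)}2\,H_{n-1}+\frac{t\,(2t^3-6t^2-t+1)}2\,H_{n-2}.
\]
Exactly $2d\cdot h_{n-1}(1,t,2t-1)$ of them diverge as $\mu\to0$.
\end{corollary}

For binary cubics these numbers are $7$ and $6$, as stated in the introduction.

\begin{remark}
Let $u$ be real and general, let $\mu>0$ be small, and let $x\in\Crit_u(\tau)$ be real. The frame $m,v$ can then be chosen real, and the sign of $K$ in \eqref{eq:K} decides whether the two pairs tending to $x$ are real. Note that $\nu<0$. If $K<0$, the two values of $s$ are real and of opposite signs. One pair then consists of two real summands, and the other of two complex conjugate summands. If $K>0$, the two pairs are conjugate to each other.
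\end{remark}

\subsection{Hypersurfaces with two singular points}
A form is orthogonal to $a^tV+b^tV$ exactly when its hypersurface is singular at $[a]$ and $[b]$. For $(n,d)\neq(1,3)$, the cone dual to $\sigma$ is therefore the closure of the set of forms with two distinct singular points. Dual cones have equal ED degrees \cite[Theorem 5.2]{DHOST}, so Theorem~\ref{thm:formula} also settles the following nearest point problem.

\begin{corollary}
Let $(n,d)\neq(1,3)$. For the Bombieri--Weyl product, the variety of forms of degree $d$ in $n+1$ variables with two singular points has ED degree \eqref{eq:formula}. For plane curves this number is $t\,(5t^3+4t^2-10t-11)/2$.
\end{corollary}

\end{document}
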